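\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newcommand{\dfn}[1]{{\bfseries\itshape #1\/}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ex}{ex}

\title{A construction of transitive translation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

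\begin{abstract}
A translation function carries the fibres of a bundle along all the continuous
paths in the base. It is transitive when it respects concatenation of paths
strictly. Hurewicz asked which fibre bundles have a transitive translation
function. Schlesinger proved in 1958 that, over a finite polyhedron and for a
structure group without small subgroups, only the flat ones do.

We show that, once small subgroups are allowed, there is no homotopical
obstruction at all. Every topological group $H$ lies in a homotopy equivalent
group $\hH$, which is Polish if $H$ is, such that every principal
$\hH$-bundle over a CW complex has a transitive translation function. In
particular, any fibre bundle over a CW complex acquires one, acting by
homeomorphisms, when its fibre is multiplied by the Hilbert cube and a line.
The main tool is an invertible counterpart of the play operator of hysteresis.
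Finally, we prove that flatness is still forced when reversed paths act by
inverses, and when the group is that of all homeomorphisms of the line or of
the circle.
\end{abstract}

\section{Introduction}

Hurewicz~\cite{Hur55} defined fibre spaces by requiring that paths in the base
can be lifted continuously. The endpoints of the lifts determine a translation
function, which takes a point $e$ over the origin of a path $\alpha$ to a
point $e\cdot\alpha$ over its end. For covering spaces, and for the parallel
transport of a smooth connection, one has in addition the law
\[(e\cdot\alpha)\cdot\beta=e\cdot(\alpha\beta),\]
and a translation function with this property is called transitive. In
categorical terms, the law marks the passage from the algebras for a pointed
endofunctor, that of Moore paths, to the algebras for the corresponding monad,
see~\cite{BR13}.

The question of which fibre bundles have a transitive translation function
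goes back to Hurewicz, and was taken up by Schlesinger~\cite{Sch58}, see
also~\cite{Wes67}. Schlesinger considered bundles over a finite polyhedron
whose structure group has no small subgroups, as is the case for Lie groups.
He showed that a transitive translation function exists exactly when the group
reduces to a totally disconnected subgroup, that is, when the bundle is flat.
The reason is that all the powers of a small loop are again small, so their
translations must all stay close to the identity.

The known ways around this obstruction each give something up. One may replace
the bundle by its mapping path space, as in Brown's work on twisted tensor
products~\cite{Bro59}, but then translations are no longer homeomorphisms. One
may ask for transitivity only up to coherent homotopy, as Stasheff
does~\cite{Sta66,Sta11}. Or one may restrict the paths, to simplicial ones as
in Milnor's universal bundles~\cite{Mil56} or to piecewise smooth ones as in
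the theory of holonomy, surveyed in~\cite{Men19}. To our knowledge, it has
remained open whether flatness is necessary for general structure groups when
all continuous paths are kept.

We prove that it is not, and that up to homotopy equivalence of the structure
group the answer to Hurewicz's question is ``all of them''. To a topological
group $H$ we associate an explicit group $\hH$, such that the inclusion
$H\to\hH$ is a homotopy equivalence and every numerable principal $\hH$-bundle
over a space of the homotopy type of a CW complex has a transitive translation
function. On fibre bundles, extending the group amounts to multiplying the
fibre by $Q\times\RR$, where $Q$ is the Hilbert cube. It follows that
Schlesinger's criterion fails for a Polish group homotopy equivalent to the
circle. It also follows that the Moore loop space of a countable polyhedron
maps to a topological group by a homomorphism which is a weak equivalence.

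The construction is based on a structure that we call a follower. It is a
compact space of states, on which real-valued paths act, and which converts
any such path into a nearby path of bounded variation. The play operator of
the theory of hysteresis~\cite{KP89} is a follower, but its transformations
are far from invertible. Most of the work goes into producing a follower on
which paths act by homeomorphisms. A follower then provides a clock, which we
use to switch between the local trivialisations of a bundle. Switching along a
path is the method of~\cite{Hur55} and of the schedules of Dyer and
Eilenberg~\cite{DE88}; the clock is what makes the switching times compatible
with concatenation.

Two further results show the limits of the theorem. First, one cannot also
require that the reverse of a path acts by the inverse translation, as this
forces flatness for every Hausdorff group. That is close to a theorem of
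Brazas, Conner, Fabel and Kent~\cite{BCFK24} on backtracking in paths, and we
give a short direct proof. Second, some enlargement of the fibre is necessary:
Schlesinger's criterion remains true for the homeomorphism groups of the line
and of the circle, although they have small subgroups. We do not decide the
criterion for every individual group. In particular, we leave it open for the
homeomorphism group of a manifold of dimension at least two.

Section~\ref{sec-prel} fixes the terminology and defines $\hH$.
Section~\ref{sec-words} studies the group generated by real paths and proves
the estimate on which the rest depends. Followers are introduced in
Section~\ref{sec-foll}, and Section~\ref{sec-main} uses them to prove the main
result, Theorem~\ref{mainthm}. The two results on flatness are in
Section~\ref{sec-flat}.

\section{Preliminaries}\label{sec-prel}

Write $I=[0,1]$. Spaces of continuous maps, among them the path space $B^I$,
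carry the compact-open topology. The concatenation $\alpha\beta$ runs first
through $\alpha$ and then through $\beta$, and $\bar\alpha$ is the reverse of
$\alpha$. For $s\le t$ we write $\alpha_{s,t}$ for the path
$u\mapsto\alpha(s+u(t-s))$.

A \dfn{reparametrisation} is a non-decreasing continuous surjection $I\to I$.
For any two of them, $\varphi$ and $\psi$, there are reparametrisations with
$\varphi\circ\varphi'=\psi\circ\psi'$, see~\cite{FR07}. One may take as
$\varphi'(u)$ the least $s$ with $\varphi(s)=\psi(2u-s)$, and put
$\psi'(u)=2u-\varphi'(u)$.

\begin{dfnt}
Let $\pi\colon E\to B$ be a continuous map. A \dfn{translation function} is a
continuous map $(e,\alpha)\mapsto e\cdot\alpha$ from
$\{(e,\alpha)\in E\times B^I\mid\pi(e)=\alpha(0)\}$ to $E$ such that
$\pi(e\cdot\alpha)=\alpha(1)$, and $e\cdot\alpha=e$ when $\alpha$ is constant.
It is \dfn{transitive} if
\[(e\cdot\alpha)\cdot\beta=e\cdot(\alpha\beta)\qquad\text{and}\qquad
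e\cdot(\alpha\circ\varphi)=e\cdot\alpha\]
for all composable paths $\alpha,\beta$ and all reparametrisations $\varphi$.
On a principal $G$-bundle, translation functions are required to commute with
the action of $G$.
\end{dfnt}

When $E$ is Hausdorff the second equation follows from the first, which
implies it for the dense set of dyadic piecewise linear homeomorphisms.
Transitive translation functions pull back along continuous maps. One on a
principal $G$-bundle induces one on each associated fibre bundle, and the
induced translations are homeomorphisms given in local charts by elements
of~$G$.

\begin{exs}\label{runex}
(a) A principal $G$-bundle over a connected polyhedron $B$ is \dfn{flat} if it
is obtained from the universal cover through a homomorphism $\pi_1(B)\to G$.
Unique path lifting gives it a transitive translation function. Conversely, a
transitive translation function such that $e\cdot\alpha$ depends only on the
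homotopy class of $\alpha$ defines an equivariant map from the universal cover
to the bundle, which is therefore flat.
\smallskip

\noindent(b) Flat bundles over $S^2$ are trivial. So, by Schlesinger's
theorem, the Hopf bundle $S^3\to S^2$ has no transitive translation function
as a principal $S^1$-bundle.
\end{exs}

We say that a space has \dfn{CW type} if it is homotopy equivalent to a CW
complex or, equivalently, to a simplicial complex with the metric
topology~\cite{Mil59}. We use the standard facts on numerable principal
bundles~\cite{Dol63,Mil56}. Every principal bundle over a paracompact
Hausdorff space is numerable. The pullbacks of a numerable bundle along
homotopic maps are isomorphic. Numerable $G$-bundles are classified by
homotopy classes of maps into $BG$.

\begin{nota}\label{hat}
Let $Q=I^{\NN}$ and $Z=Q\times\RR$. Let $K$ be the group of the homeomorphisms
of $Z$ of the form
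\[(\xi,\theta)\mapsto(\phi(\xi),\theta+a(\xi)),\qquad
\phi\in\Homeo(Q),\ a\in C(Q,\RR),\]
with the topology of $\Homeo(Q)\times C(Q,\RR)$. For a topological group $H$,
let $\hH$ be the space $C(Z,H)\times K$ with the multiplication
\[(f,k)(f',k')=((f\circ k')f',k\circ k').\]
Since $Q$ is compact and $Z$ is locally compact, $\hH$ is a topological group,
and it is Polish if $H$ is. If $H$ acts on $F$, then $\hH$ acts on $F\times Z$
by $(f,k)(y,z)=(f(z)y,k(z))$. We identify $H$ with the subgroup of the pairs
$(f,\mathrm{id})$ with $f$ constant.
\end{nota}

\begin{rem}\label{heq}
The spaces $Z$ and $C(Q,\RR)$ are contractible, and so is $\Homeo(Q)$ by a
theorem of Renz~\cite{Ren71}. Hence the inclusion $H\to\hH$ is a homotopy
equivalence, and $BH\to B\hH$ is a weak equivalence. Over a space of CW type,
$E\mapsto E\times_H\hH$ is then a bijection between the isomorphism classes of
numerable principal bundles for the two groups.
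\end{rem}

\section{Words of paths}\label{sec-words}

Say that two paths $\alpha,\beta\colon I\to\RR$ are equivalent if
$\alpha\circ\varphi-\beta\circ\psi$ is constant for some reparametrisations
$\varphi$ and $\psi$. The classes $[\alpha]$ form a monoid $P$ under
concatenation, the second path being shifted to start where the first one
ends. For $p=[\alpha]$, put $x(p)=\alpha(1)-\alpha(0)$ and let $|p|$ be the
diameter of the image of $\alpha$. Thus $p=1$ exactly when $|p|=0$. Note that,
if $[\alpha]=pq$, then there is $t$ with $p=[\alpha_{0,t}]$ and
$q=[\alpha_{t,1}]$.

For $\varepsilon>0$, the \dfn{truncated variation}, see~\cite{Loc11}, is
\[V_\varepsilon([\alpha])=
\sup\sum_i\bigl(|\alpha(t_i)-\alpha(s_i)|-\varepsilon\bigr),\]
where the supremum is over the finite, possibly empty, families of
non-overlapping intervals $[s_i,t_i]$. It is finite by uniform continuity.
Since at most one interval in a family straddles a given point,
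\begin{equation}\label{quasi}
V_\varepsilon(p)+V_\varepsilon(q)\le V_\varepsilon(pq)\le
V_\varepsilon(p)+V_\varepsilon(q)+\varepsilon,
\qquad V_\varepsilon(p)\ge\max(0,|p|-\varepsilon).
\end{equation}

\begin{nota}
We measure distances in $P$ by
\begin{align*}
d(p,q)&=|x(p)-x(q)|+\sum_{n\ge1}2^{-n}\min\Bigl(1,\sup_{a,b\in P}
|V_{1/n}(apb)-V_{1/n}(aqb)|\Bigr),\\
\rho(p,q)&=\inf_{[\alpha]=p,\ [\beta]=q}\ \sup_{s\le t}\
d([\alpha_{s,t}],[\beta_{s,t}]).
\end{align*}
The last supremum does not change when $\alpha$ and $\beta$ are composed with
the same reparametrisation. So $\rho$, like $d$, is a pseudometric, and
$\rho\ge d$. In particular, $x$ and all the $V_{1/n}$ are uniformly continuous
for $\rho$.
\end{nota}

\begin{lem}\label{rho}
The pseudometric $\rho$ has the following properties.
\begin{enumerate}
\item\label{rho1} $\rho(pq,p'q')\le\rho(p,p')+\rho(q,q')$.
\item\label{rho2} If $\rho(pq,r)<\delta$, then $r=p'q'$ with
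$\rho(p,p')<\delta$ and $\rho(q,q')<\delta$.
\item\label{rho3} The map $\alpha\mapsto[\alpha]$ from $\RR^I$ to $(P,\rho)$
is continuous. In particular $P$ is separable, and $\rho(p,1)\to0$ as
$|p|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Clearly $d(apb,aqb)\le d(p,q)$, so the inequality holds for $d$. It
follows for $\rho$ by concatenating representatives.

\noindent(ii) Take representatives of $pq$ and $r$ which witness the
hypothesis. Cut both at a time which cuts the first into $p$ and $q$.

\noindent(iii) Fix $\alpha$ and $\varepsilon=1/n$. Let $m$ be the largest
number of non-overlapping intervals over each of which the increment of
$\alpha$ has absolute value at least $\varepsilon/2$. It is enough to show
that, if $\|\alpha-\beta\|_\infty\le\eta\le\varepsilon/4$, then
\[|V_\varepsilon(a[\alpha_{s,t}]b)-V_\varepsilon(a[\beta_{s,t}]b)|
\le2\eta(m+2)\]
for all $a,b,s,t$. Represent the two products by paths on $[0,3]$ whose
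difference is constant on $[0,1]$ and on $[2,3]$, and has oscillation at most
$2\eta$. Consider a family of intervals whose terms are all positive for one
of the two paths. If the increments of the two paths over one of these
intervals differ, then either it has $1$ or $2$ in its interior, or it lies in
$[1,2]$ and $\alpha$ moves over it by at least
$\varepsilon-2\eta\ge\varepsilon/2$. So at most $m+2$ terms differ, each by at
most $2\eta$.
\end{proof}

We call a monoid \dfn{rigid} if it is cancellative, if $ab=1$ implies $a=b=1$,
and if it is \dfn{equidivisible}: whenever $ab=a'b'$, there is $u$ such that
either $a=a'u$ and $b'=ub$, or $a'=au$ and $b=ub'$. In a rigid monoid any two
factorisations of an element have a common refinement, by induction on their
lengths.

Fix a non-principal ultrafilter $\omega$ on $\NN$. Let $P_\omega$ be the set
of all sequences in $P$, where $(p_j)$ and $(q_j)$ are identified if
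$\lim_\omega\rho(p_j,q_j)=0$. It is a monoid by Lemma~\ref{rho}\ref{rho1}. The
pseudometric $\rho$ was chosen in order to make it cancellative.

\begin{lem}\label{rigid}
The monoids $P$ and $P_\omega$ are rigid.
\end{lem}

\begin{proof}
Equidivisibility of $P$ follows by comparing two cuts of the same path. By
Lemma~\ref{rho}\ref{rho2}, an equation $ab=a'b'$ in $P_\omega$ is represented
by equations $a_jb_j=a'_jb'_j$ in $P$. One of the two alternatives holds for a
set of indices in $\omega$, so $P_\omega$ is equidivisible too.

If $\lim_\omega V_{1/n}(u_j)=0$ for every $n$, then $\lim_\omega|u_j|=0$
by~\eqref{quasi}, hence $u=1$ in $P_\omega$ by Lemma~\ref{rho}\ref{rho3}. Now
the $V_{1/n}$ are non-negative, superadditive and uniformly continuous. It
follows that $ab=1$ implies $a=b=1$, and that each of $a=au$ and $a=ua$
implies $u=1$. The latter fact and equidivisibility give both cancellation
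laws. The same argument, without limits, applies to $P$.
\end{proof}

A \dfn{word} over a monoid $M$ is a finite sequence of letters $p^+$ or $p^-$
with $p\in M$. It has a value in the universal group of $M$, obtained by
reading $p^+$ as $p$ and $p^-$ as $p^{-1}$, and it is \dfn{trivial} if that
value is $1$. A \dfn{subdivision} of a word replaces each letter $p^+$ by
pieces $p_1^+\dots p_r^+$, and each letter $p^-$ by pieces $p_r^-\dots p_1^-$,
where $p=p_1\cdots p_r$ with $r\ge0$ and no $p_i$ is $1$. A subdivision is
\dfn{freely trivial} if it represents $1$ in the free group on the set
$M\setminus\{1\}$. Equivalently, its pieces can be grouped into non-crossing
pairs of the form $\{q^+,q^-\}$.

The next lemma is a form of Doss's theorem that rigid monoids embed in
groups~\cite{Dos48}. We include a proof because we need the bound.

\begin{lem}\label{doss}
A word with $L$ letters over a rigid monoid is trivial if and only if it has a
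freely trivial subdivision. In that case it has one with at most $4L$ pieces.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Every trivial word is obtained from the
empty one by exchanging $(pq)^+$ with $p^+q^+$, and by inserting or deleting
$p^+p^-$ or $p^-p^+$. We check that these moves preserve the existence of a
freely trivial subdivision. This is obvious for merging two letters and for
insertions. Observe that a piece may be subdivided further, provided its
partner is subdivided in the same way. This settles the splitting of $(pq)^+$,
since no two of its pieces are partners.

Consider the deletion of $p^+p^-$, the other case being symmetric. Let the
pieces be $p_1^+\dots p_r^+q_s^-\dots q_1^-$. As pairs do not cross, those
lying within this subword are $\{p_{r-i}^+,q_{s-i}^-\}$ for $0\le i<k$, for
some $k\ge0$. Remove them. By cancellation
$p_1\cdots p_{r-k}=q_1\cdots q_{s-k}$, and these remaining pieces all have
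their partners outside the subword. So we may refine them until the two
factorisations agree. They then cancel in the free group, and what is left is
freely trivial.

For the bound, take two letters of the word. The pieces of the first which are
paired with pieces of the second are consecutive, and so are their partners,
again because pairs do not cross and never lie within a letter. Merge them
into a single pair. Once this is done for all letters, the pairs are the edges
of a simple outerplanar graph on $L$ vertices. So there are at most $2L$ of
them.
\end{proof}

\begin{nota}
Let $\Gamma$ be the universal group of $P$. We do not distinguish in notation
between a word and its value, and we extend $x$ to a homomorphism
$\Gamma\to\RR$. Put $N=V_1$. For a word $w$ over $P$, let $N(w)$ be the sum of
the numbers $\pm N(p)$ over its letters $p^\pm$. By Lemma~\ref{doss}
and~\eqref{quasi},
\begin{equation}\label{brooks}
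|N(w)|\le4L\qquad\text{if $w$ is trivial and has $L$ letters.}
\end{equation}
The distance between two words with the same sequence of signs is the largest
$\rho$-distance between corresponding letters. The \dfn{defect} of a word is
the infimum of its distances from the trivial words with the same signs.
\end{nota}

Inequality~\eqref{brooks} is the analogue for paths of the estimate for
Brooks's counting quasimorphisms~\cite{Bro81}. We need a version in which
subwords of small defect cost almost nothing. The following two lemmas deal
with short and long words respectively. A \dfn{block} is a non-empty sequence
of consecutive letters.

\begin{lem}\label{delete}
For all $R\in\NN$ and $\eta>0$ there is $\delta>0$ with the following
property. If disjoint blocks of defect less than $\delta$ are deleted from a
trivial word over $P$ with at most $R$ letters, then the remaining word has
defect less than $\eta$.
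\end{lem}

\begin{proof}
Otherwise, for each $j\ge1$ there is a trivial word $w_j$ from which blocks of
defect less than $1/j$ can be deleted to leave a word $w'_j$ of defect at
least $\eta$. Passing to a subsequence, we may assume that the signs and the
positions of the blocks do not depend on $j$. We obtain words $w$ and $w'$
over $P_\omega$.

Any sequence of trivial words over $P$ with the same signs defines a trivial
word over $P_\omega$. Indeed, the bounded subdivisions and pairings given by
Lemma~\ref{doss} have only finitely many shapes, and one shape occurs for a
set of indices in $\omega$. Therefore $w$ and each deleted block are trivial
over $P_\omega$, and so is $w'$.

By Lemmas~\ref{rigid} and~\ref{doss}, $w'$ has a freely trivial subdivision.
Choose a representing sequence for each piece, the same one for partners, and
multiply the pieces of each letter together. This gives trivial words $w''_j$
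over $P$ whose distance from $w'_j$ tends to $0$ along $\omega$, a
contradiction.
\end{proof}

\begin{lem}\label{cut}
Let a trivial word over $P$ be divided into $L\ge6$ blocks. Then it can be cut
at two places, possibly splitting a letter at each, into the form $uvu'$ where
$v$ and $uu'$ are trivial and each contains the beginnings of at least $L/3$
blocks.
\end{lem}

\begin{proof}
A freely trivial subdivision describes a closed walk in the Cayley tree of a
free group; we count a letter $1^\pm$ as a stationary step. Mark the first
step of each block, and place a unit weight on the vertex where that step
starts. The finite tree visited by the walk has a vertex $o$ such that each
component of the complement of $o$ has weight at most $L/2$.

The visits to $o$ divide the walk, read cyclically, into excursions. Each has
at most $L/2+1\le2L/3$ marked steps. Hence some run of consecutive excursions
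has between $L/3$ and $2L/3$ marked steps: either a single excursion does, or
we add excursions until $L/3$ is reached. Cut at the two ends of this run.
\end{proof}

Say that a function $f\colon\Gamma\to\RR$ is \dfn{steady} if, for all $n$ and
$\varepsilon>0$, there is $\delta>0$ such that $|f(gv)-f(g)|\le\varepsilon$
for every $g\in\Gamma$ and every word $v$ with at most $n$ letters and defect
less than $\delta$. For instance, $x$ is steady.

\begin{prp}\label{estimate}
There is a steady function $f\colon\Gamma\to\RR$ such that
\[f(gp)-f(g)\ge N(p)-5\qquad\text{for all $g\in\Gamma$ and $p\in P$.}\]
\end{prp}

\begin{proof}
We shall choose numbers $0<\delta_n\le1/4$, for $n\ge1$, by induction. Once
$\delta_1,\dots,\delta_k$ are chosen, a \emph{word of level $k$} is a word
divided into blocks, each labelled with a type in $\{0,\dots,k\}$, as follows.
A block of type $0$ is a single letter. A block of type $n\ge1$ has at most
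$n$ letters and defect less than $(1+2^{-k})\delta_n$.

Let $N_0(w)$ be the sum of the values of $N$ on the blocks of type $0$. Put
$\tau_j=2^{-j-1}$, and let $\cost_k(w)$ be the sum over all blocks of
\[4+\sum_{j=1}^k\tau_j\quad\text{for type $0$,}\qquad\qquad
\sum_{j=n}^k\tau_j\quad\text{for type $n\ge1$.}\]
These weights are at most $5$ and $2^{-n}$ respectively. The condition on the
$\delta_n$ is that, for every $k$,
\begin{equation}\label{Ak}
N_0(w)+\cost_k(w)\ge0\qquad\text{for every trivial word $w$ of level $k$.}
\end{equation}
For $k=0$ this follows from~\eqref{brooks}. Assume it for $k$ and write
$\tau=\tau_{k+1}$. For a trivial word $w$ of level $k+1$ with $L$ blocks, put
\[\ex(w)=-N_0(w)-\cost_k(w),\]
where blocks of type $k+1$ have weight $0$. Since
$\cost_{k+1}(w)=\cost_k(w)+\tau L$, we must choose $\delta_{k+1}$ so that
$\ex(w)\le\tau L$.

\smallskip\noindent\emph{Cutting.}
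If $L\ge6$, cut $w$ as in Lemma~\ref{cut}. At most two blocks are cut through,
and we declare their letters to be blocks of type $0$. We obtain trivial words
$w_1$ and $w_2$ of level $k+1$, with $L_1$ and $L_2$ blocks. A block $b$ of
type $n\ge1$ has defect less than $1/2$, and $\rho(p,q)<1/2$ implies
$|N(p)-N(q)|<1$. So $|N(b)|\le5n$ by~\eqref{brooks}. Splitting a letter
changes $N$ by at most $1$. Hence there is a constant $C$, depending on $k$
but not on $\delta_{k+1}$, such that
\begin{equation}\label{rec}
L_1,L_2\ge L/3,\qquad L_1+L_2\le L+C,\qquad\ex(w)\le\ex(w_1)+\ex(w_2)+C.
\end{equation}
Fix an integer $R\ge\max(6,3C)$ so large that
\[\tau\sqrt{R/3}\ge2\qquad\text{and}\qquad
(2/\sqrt3-1)\sqrt R\ge(1+\tau)C.\]

\noindent\emph{Short words.}
Choose $\eta>0$ such that $\eta\le2^{-k-1}\delta_n$ for $1\le n\le k$, and
such that $\rho(p,q)<\eta$ implies $|N(p)-N(q)|\le\tau/2$. Let $\delta$ be
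given by Lemma~\ref{delete} for $(k+1)R$ and $\eta$, and put
$\delta_{k+1}=\min(\delta/2,1/4)$.

Suppose that $L\le R$. Deleting the blocks of type $k+1$ from $w$ leaves a
word at distance less than $\eta$ from a trivial word $w''$. With the
inherited blocks $w''$ has level $k$, because
$(1+2^{-k-1})\delta_n+\eta\le(1+2^{-k})\delta_n$. Applying~\eqref{Ak} to $w''$
gives $\ex(w)\le\tau L/2$.

\smallskip\noindent\emph{Long words.}
We show by induction on $L\ge R/3$ that $\ex(w)\le\tau L-\sqrt L$. For
$L\le R$ this follows from the previous step. For $L>R$, \eqref{rec} gives
$R/3\le L_i\le2L/3+C<L$, so
\[\ex(w)\le\tau(L+C)-2\sqrt{L/3}+C\le\tau L-\sqrt L.\]
This proves~\eqref{Ak} for $k+1$, and completes the choice of the $\delta_n$.

\smallskip\noindent\emph{The function $f$.}
Consider now words divided into blocks of any types, where a block of type
$n\ge1$ has at most $n$ letters and defect less than $\delta_n$. Let
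$\cost(w)$ count $5$ for each block of type $0$ and $2^{-n}$ for each block of
type $n\ge1$. In the manner of Graev's norms on free groups, put
\[f(g)=\inf\{N_0(w)+\cost(w)\mid w\text{ has value }g\}.\]
The infimum is finite: append to $w$ a fixed word with value $g^{-1}$, and
use~\eqref{Ak} with $k$ large. Appending the block $p^-$ of type $0$ gives
$f(g)\le f(gp)-N(p)+5$. If $v$ has at most $n$ letters and defect less than
$\delta_n$, then so has its formal inverse, and appending either one gives
$|f(gv)-f(g)|\le2^{-n}$. Hence $f$ is steady.
\end{proof}

\section{Followers}\label{sec-foll}

\begin{dfnt}\label{follower}
A \dfn{follower} consists of a non-empty compact metrisable space $X$ with a
right action of $P$, a continuous function $\lambda\colon X\to\RR$, and a
function $c\colon X\times P\to[0,\infty)$, called the \dfn{clock}, such that
\begin{enumerate}
\item $\xi[\alpha]$ and $c(\xi,[\alpha])$ are continuous in
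$(\xi,\alpha)\in X\times\RR^I$;
\item $c(\xi,pq)=c(\xi,p)+c(\xi p,q)$;
\item\label{lazy} $|x(p)+\lambda(\xi p)-\lambda(\xi)|\le c(\xi,p)$.
\end{enumerate}
It is \dfn{invertible} if every element of $P$ acts by a homeomorphism.
\end{dfnt}

Given an input $\alpha$ and an initial state $\xi$, a follower produces the
output $y(t)=\alpha(t)+\lambda(\xi[\alpha_{0,t}])$. The output stays at a
bounded distance from the input, and condition~\ref{lazy} says that it moves
no faster than the clock.

\begin{exm}\label{play}
In the play operator~\cite{KP89}, the output moves only when it must do so to
stay within distance $1$ of the input. The state is the difference
$y-\alpha\in X=[-1,1]$, the function $\lambda$ is the inclusion, and the clock
is the total variation of $y$. If $\alpha(0)=0$ and $|[\alpha]|<2$, then
$y(t)$ is the point nearest to $\xi$ in the interval
$[\max_{[0,t]}\alpha-1,\min_{[0,t]}\alpha+1]$. So $y$ is monotone and depends
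continuously on $(\xi,\alpha)$. Cutting a general input into such pieces shows
that this is a follower. It is not invertible, since an increasing input of
length $2$ sends every state to $-1$.
\end{exm}

\begin{thm}\label{invertible}
There is an invertible follower whose underlying space is the Hilbert cube.
\end{thm}

\begin{proof}
Let $f$ be as in Proposition~\ref{estimate} and put $f_\pm=(f\pm x)/2$. Since
$N(p)\ge|x(p)|-1$, we have $f_\pm(gp)\ge f_\pm(g)-3$. Hence the functions
\[F_\pm(g)=\sup_{p\in P}f_\pm(gp^{-1})\]
satisfy $f_\pm\le F_\pm\le f_\pm+3$. They also satisfy
$F_\pm(gq)\ge F_\pm(g)$ for $q\in P$, as $gq(pq)^{-1}=gp^{-1}$. And they are
steady, because $gvp^{-1}=gp^{-1}(pvp^{-1})$, and the word $p^+vp^-$ has only
two more letters than $v$ and no larger defect.

So $\Lambda_0=F_+-F_--x$ and $\Theta_0=F_++F_--F_+(1)-F_-(1)$ are steady, and
the pair $(\Lambda_0,\Theta_0)$ is a solution of
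\begin{equation}\label{X1}
|\Lambda(g)|\le3,\qquad\Theta(1)=0,\qquad
|x(p)+\Lambda(gp)-\Lambda(g)|\le\Theta(gp)-\Theta(g)
\end{equation}
for all $g\in\Gamma$ and $p\in P$. For $h\in\Gamma$ put
\[\nu(h)=\sup_{g\in\Gamma}\bigl(|\Lambda_0(gh)-\Lambda_0(g)|+
|\Theta_0(gh)-\Theta_0(g)|\bigr).\]
Then $\nu(h^{-1})=\nu(h)$ and $\nu(hh')\le\nu(h)+\nu(h')$. Every element of
$P$ is a product of elements of arbitrarily small diameter, which are
one-letter words of arbitrarily small defect. So $\nu$ is finite by
steadiness. Moreover, the defect of $w^{-1}w'$ is at most the distance between
the words $w$ and $w'$, whence
\begin{equation}\label{nu}
\nu(w^{-1}w')\to0\qquad\text{as $w'$ tends to $w$ letter by letter.}
\end{equation}

Let $X$ be the set of the pairs $(\Lambda,\Theta)$ of real functions on
$\Gamma$ which satisfy~\eqref{X1} and
\begin{equation}\label{X2}
|\Lambda(gh)-\Lambda(g)|+|\Theta(gh)-\Theta(g)|\le\nu(h)
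\qquad\text{for all }g,h\in\Gamma.
\end{equation}
It is non-empty, convex, and compact for pointwise convergence. By~\eqref{nu},
a point of $X$ is determined by its values on the words over a countable dense
subset of $P$. So $X$ embeds affinely in $\RR^{\NN}$.

The group $\Gamma$ acts on $X$ on the right, by homeomorphisms, through
\[(\Lambda,\Theta)h=\bigl(g\mapsto\Lambda(hg),\
g\mapsto\Theta(hg)-\Theta(h)\bigr).\]
For $\xi=(\Lambda,\Theta)$ put $\lambda(\xi)=\Lambda(1)$ and
$c(\xi,p)=\Theta(p)$. Conditions (ii) and (iii) of Definition~\ref{follower}
are immediate. For each $g$, the numbers $\Lambda([\alpha]g)$ and
$\Theta([\alpha]g)$ are continuous in $\xi$. By \eqref{nu}, \eqref{X2} and
Lemma~\ref{rho}\ref{rho3}, they are also continuous in $\alpha$, uniformly in
$\xi$. This gives condition~(i).

Finally, replace $X$ by $X\times Q$, with the trivial action on the second
factor. This is affinely homeomorphic to an infinite-dimensional compact
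convex subset of Hilbert space, and every such set is homeomorphic to $Q$ by
Keller's theorem~\cite{Kel31}.
\end{proof}

\section{Transitive translation functions}\label{sec-main}

We now feed the coordinates of a path in a polyhedron to a sequence of
followers. The outputs determine a point which trails the path and stands
still whenever the clocks do. We translate the fibre over that point, using
the local trivialisations in turn as the clocks advance.

\begin{prp}\label{switch}
Let $X$ be a follower, and let $E\to B$ be a numerable principal $H$-bundle
over a space of CW type. Then $E\times X^{\NN}\times\RR\to B$ has a transitive
translation function of the form
\[(e,\xi,\theta)\cdot\alpha=
\bigl(T(e,\xi,\theta,\alpha),\ (\xi_n[v_n\circ\alpha])_n,\
\theta+a(\xi,\alpha)\bigr),\]
where $T$ is $H$-equivariant in $e$ and the $v_n$ are continuous real
functions on $B$.
\end{prp}

\begin{proof}
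The conclusion is stable under pullback. So we may assume that $B$ is the
barycentric subdivision of a simplicial complex, with the $\ell^1$ metric in
its barycentric coordinates. Colour each vertex by the dimension of the
simplex of which it is the barycentre. Then the vertices of any simplex of $B$
have distinct colours.

Let $u_n(b)$ be the coordinate of $b$ at the vertex $e_n(b)$ of colour $n$ in
its carrier, and let $u_n(b)=0$ if there is no such vertex. The open set
$U_n=\{u_n>0\}$ is a disjoint union of open stars, on each of which $e_n$ is
constant. Stars are contractible, so $E$ has a section $\sigma_n$ over $U_n$.
Let $C$ be a bound for $|\lambda|$, write $t^+=\max(t,0)$, and put
\[v_n=(2C+2)\Bigl(\frac{2u_n}{\max_mu_m}-1\Bigr)^+.\]
These functions are continuous, their supports form a locally finite family,
the support of $v_n$ lies in $U_n$, and $\max_nv_n=2C+2$ everywhere.

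\smallskip\noindent\emph{The states.}
Let $W=B\times X^{\NN}\times\RR$. For $w=(b,\xi,\theta)$ and a path $\alpha$
from $b$, put
\[w\cdot\alpha=\bigl(\alpha(1),(\xi_n[v_n\circ\alpha])_n,\theta+2\kappa\bigr),
\qquad\text{where }\kappa=\sum_nc(\xi_n,[v_n\circ\alpha]).\]
On a neighbourhood of any path, all but finitely many $v_n$ vanish. So this is
a transitive translation function for $W\to B$. We call the paths
$w(t)=w\cdot\alpha_{0,t}$ \emph{trajectories}.

Define functions on $W$ by
\[y_n=v_n(b)+\lambda(\xi_n),\qquad z_n=(y_n-C)^+,\qquad z'_n=(y_n-C-1)^+.\]
Both $z_n$ and $z'_n$ vanish where $v_n$ does, and at each point some $z'_n$
is at least $1$. So we have continuous maps
\[\mu=\frac{\sum_nz_ne_n(b)}{\sum_nz_n}\colon W\to B,\qquad
s_n=\frac{z'_0+\dots+z'_n}{\sum_mz'_m}\colon W\to I,\]
and we put $s_{-1}=0$. The point $\mu(w)$ lies in the carrier of $b$, so
straight segments give a homotopy from $\mu$ to the projection. Hence $\mu^*E$
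is isomorphic to $E\times X^{\NN}\times\RR$ as a principal bundle over $W$. It
remains to lift the translation function from $W$ to $\mu^*E$, equivariantly
and transitively.

Consider a part of a trajectory over which $\theta$ increases by $2\kappa$. By
Definition~\ref{follower}\ref{lazy}, the absolute values of the changes in the
$y_n$ add up to at most $\kappa$. Each $s_n$ then changes by at most $\kappa$,
because the partial derivatives of $S/(S+S')$ are at most $1$ in absolute
value on the convex region where $S,S'\ge0$ and $S+S'\ge1$. This proves the
following.
\begin{itemize}
\item[$(*)$] For $n\ge-1$, the function $\theta-s_n$ is non-decreasing along
trajectories. On an interval where it is constant, all the $y_m$ are constant,
and so is $\mu$.
\end{itemize}
For the last assertion, note that $e_m$ does not change while $z_m>0$.

\smallskip\noindent\emph{The schedule.}
For $k\in\ZZ$ and $n\in\NN$ let
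\[A_{k,n}=\{w\in W\mid k+s_{n-1}\le\theta\le k+s_n\text{ and }y_n\ge C+1\}.\]
These sets are closed and form a locally finite family, and
$\mu(A_{k,n})\subseteq U_n$. They cover $W$, since the intervals
$[s_{n-1},s_n]$ with $z'_n>0$ cover $I$. We need two more properties.

(a) The times at which a trajectory lies in $A_{k,n}$ form a closed interval,
possibly empty. Indeed, by $(*)$ the bounds on $\theta$ hold on a closed
interval $J$. Suppose that $y_n<C+1$ at some $t\in J$. Then
$\theta-s_{n-1}=\theta-s_n=k$ at $t$. So $\theta-s_{n-1}$ is constant on the
part of $J$ before $t$, and $\theta-s_n$ is constant on the part after $t$. By
$(*)$, $y_n$ is constant on $J$, and the trajectory misses $A_{k,n}$.

(b) While a trajectory stays in two different sets $A_{k,n}$ and $A_{k',n'}$,
the point $\mu$ does not move. Indeed, if $(k,n)$ precedes $(k',n')$
lexicographically, then $\theta\le k+s_n\le k'+s_{n'-1}\le\theta$ on the
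intersection. So $\theta-s_n$ is constant there, and $(*)$ applies.

\smallskip\noindent\emph{The lift.}
By (a), every trajectory has a subdivision $0=t_0\le\dots\le t_m=1$ such that
each $[t_{i-1},t_i]$ is mapped into some $A_{k_i,n_i}$. The indices
$(k_i,n_i)$ may even be taken distinct. Define a map
$E_{\mu(w(0))}\to E_{\mu(w(1))}$ as the composite of the equivariant maps
\begin{equation}\label{lift}
\sigma_{n_i}\bigl(\mu(w(t_{i-1}))\bigr)h\longmapsto
\sigma_{n_i}\bigl(\mu(w(t_i))\bigr)h,\qquad h\in H.
\end{equation}
Refining the subdivision does not change the composite. By (b), neither does a
different choice of index on one of the intervals. So the composite depends
only on the trajectory. It is then clearly compatible with concatenation and
reparametrisation, and it is the identity for a constant path.

In local trivialisations at the two ends, the composite is multiplication by
an element of $H$. We must show that this element is continuous in
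$(w,\alpha)$. These pairs form a metrisable space, so let
$(w_j,\alpha_j)\to(w,\alpha)$. The trajectories converge uniformly, so
altogether they meet only finitely many $A_{k,n}$. Choose for each a
subdivision with distinct indices. Any subsequence has a further subsequence
along which the list of indices is constant and the times $t_i$ converge. As
the $A_{k,n}$ are closed, the limits form an admissible subdivision for
$(w,\alpha)$. By~\eqref{lift}, the elements of $H$ converge along that
subsequence to the one for $(w,\alpha)$. Hence the whole sequence converges
to it.
\end{proof}

With the invertible follower, this gives the main theorem.

\begin{thm}\label{mainthm}
Let $H$ be a topological group and let $B$ be a space of CW type.
\begin{enumerate}
\item The inclusion $H\to\hH$ is a homotopy equivalence, and every numerable
principal $\hH$-bundle over $B$ has a transitive translation function.
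\item For every numerable fibre bundle $E\to B$ with structure group $H$, the
bundle $E\times Q\times\RR\to B$ has a transitive translation function whose
translations are homeomorphisms between the fibres.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Remark~\ref{heq}, it is enough to consider a bundle $E\times_H\hH$ with
$E$ a numerable principal $H$-bundle. Its fibre over $b$ is the set of the
$H$-equivariant homeomorphisms $H\times Z\to E_b\times Z$ which cover an
element of $K$.

Apply Proposition~\ref{switch} to the follower $X$ of
Theorem~\ref{invertible}, and identify $X^{\NN}$ with $Q$. The translation
along $\alpha$ is an equivariant map
$E_{\alpha(0)}\times Z\to E_{\alpha(1)}\times Z$. It covers an element of $K$,
since $X$ is invertible. In local trivialisations it is therefore an element
of $\hH$, and that element depends continuously on $\alpha$ by the exponential
law. Composition with these maps is a transitive translation function on
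$E\times_H\hH$.

\noindent(ii) Let $F$ be the fibre. The bundle $E\times Z\to B$ is associated
to a numerable principal $\hH$-bundle through the action of $\hH$ on
$F\times Z$ in Notation~\ref{hat}. So the statement follows from~(i).
\end{proof}

\begin{cor}\label{counter}
There are a Polish group $G$, homotopy equivalent to the circle, and a
principal $G$-bundle over $S^2$ which has a transitive translation function
but does not reduce to any totally disconnected subgroup.
\end{cor}

\begin{proof}
Take $H=S^1$ and $G=\hH$, and extend the Hopf bundle to $G$. The extension is
non-trivial by Remark~\ref{heq}. A bundle over $S^2$ with totally disconnected
group is trivial, because its clutching function is constant.
\end{proof}

\begin{cor}
For every connected countable simplicial complex $B$, there is a continuous
monoid homomorphism from the Moore loop space of $B$ to a topological group
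which is a weak homotopy equivalence.
\end{cor}

\begin{proof}
By~\cite{Mil56} there is a principal $H$-bundle $E\to B$ with contractible
total space, for some topological group $H$. Then $E\times_H\hH$ is weakly
contractible. Choose a transitive translation function on it, and a point $e$
over the base point. Rescaling Moore paths to $I$, we get a map
$\alpha\mapsto e\cdot\alpha$ from the based path fibration to $E\times_H\hH$
over $B$. It is a weak equivalence on total spaces, hence on fibres. On loops
it has the form $e\cdot\alpha=e\,g(\alpha)^{-1}$, and transitivity says that
$g$ is a homomorphism to $\hH$.
\end{proof}

\begin{rem}
If translations need not be invertible, finitely many extra dimensions suffice
over a simplicial complex of finite dimension $m$. Only the colours
$0,\dots,m$ occur in the proof of Proposition~\ref{switch}. So
Example~\ref{play} gives a transitive translation function on
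$E\times[-1,1]^{m+1}\times\RR$.
\end{rem}

\section{Flat bundles from translation functions}\label{sec-flat}

Say that a transitive translation function is \dfn{reversible} if
$(e\cdot\alpha)\cdot\bar\alpha=e$ for all $e$ and $\alpha$. The parallel
transport of a smooth connection satisfies this equation along smooth paths.
For continuous paths it is much more restrictive. Brazas, Conner, Fabel and
Kent showed that any two homotopic paths are obtained from a single path by
removing backtracking along $\RR$-trees~\cite{BCFK24}. The argument below is a
version of the same phenomenon, for which Peano's curve is enough.

\begin{prp}\label{peano}
For a transitive translation function on a map $E\to B$ with $E$ Hausdorff,
the following are equivalent.
\begin{enumerate}
\item It is reversible.
\item The point $e\cdot\alpha$ depends only on $e$ and on the homotopy class
of $\alpha$ relative to the endpoints.
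\end{enumerate}
\end{prp}

\begin{proof}
(ii)$\Rightarrow$(i) The loop $\alpha\bar\alpha$ is null-homotopic.

\noindent(i)$\Rightarrow$(ii) Pulling back along a homotopy, we may assume
that $B=I^2$. For a rectangle $R$ with an ordered pair of opposite corners,
let $R^+$ and $R^-$ be the clockwise and anticlockwise paths along the
boundary from the first corner to the second. It is enough to show that $B^+$
and $B^-$ act in the same way, for the corners $(0,0)$ and $(1,1)$.

Cut $R$ into three congruent parallel strips $R_1,R_2,R_3$, and choose their
corners so that the diagonals form a zigzag from the first corner of $R$ to
the second. Up to reparametrisation, $R_1^+R_2^+R_3^+$ is the path $R^+$ with
one segment inserted that is run forth and back. So the two act in the same
way, and likewise for the anticlockwise paths.

Starting from $B$, repeat the cut vertically and horizontally in turn. At
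stage $n$ we obtain paths $\gamma_n^\pm$ which spend time $3^{-n}$ on each of
$3^n$ rectangles, and $e\cdot\gamma_n^\pm=e\cdot B^\pm$. At any given time,
all the paths $\gamma_m^\pm$ with $m\ge n$ lie in a common rectangle of stage
$n$. So the two sequences converge uniformly to the same path $\gamma$. Since
$E$ is Hausdorff, $e\cdot B^+=e\cdot\gamma=e\cdot B^-$.
\end{proof}

By Examples~\ref{runex}(a), a principal bundle with Hausdorff group over a
connected polyhedron has a reversible translation function exactly when it is
flat. So the translation function in Corollary~\ref{counter} is not
reversible, although each of its translations is invertible. This cannot
happen when the fibre is a line or a circle.

\begin{thm}\label{circle}
Let $G$ be $\Homeo(\RR)$ or $\Homeo(S^1)$. Every transitive translation
function on a principal $G$-bundle is reversible. Hence a $G$-bundle over a
connected polyhedron has a transitive translation function if and only if it
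is flat.
\end{thm}

\begin{proof}
Pull the bundle back along a path and trivialise it. We obtain a continuous
map $T\colon I^I\to G$ with $T(\alpha\beta)=T(\beta)T(\alpha)$, invariant
under reparametrisation and trivial on constant paths. We must show that it is
trivial on loops. As $I^I$ is convex, $T$ takes values in the
orientation-preserving homeomorphisms. In the case of the circle, it lifts to
a map into $\Homeo(\RR)$ with the same properties, by uniqueness of lifts. So
we may assume that each $T(\alpha)$ is an increasing homeomorphism of $\RR$.

Change the trivialisation by translating each fibre straight to the fibre over
$0$. Then $T$ is trivial on all non-increasing paths. For $s\le t$, let
$h_{s,t}$ be its value on the segment from $s$ to $t$. This is also its value
on the loops $s\to t\to s$ and $t\to s\to t$. Call a pair $(b,y)$
\emph{active} if $y$ is moved by loops at $b$ of arbitrarily small diameter.

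We claim that, if a loop $\ell$ moves $y$, then there is a path $\eta$ in the
image of $\ell$, from $\ell(0)$ to some point $b$, such that $(b,T(\eta)y)$ is
active. By continuity we may assume that $\ell$ is piecewise linear. The first
of its segments which moves $y$ goes from some $s$ to some $t>s$. The function
$u\mapsto h_{s,u}(y)$ is not constant on $[s,t]$, so it fails to be locally
constant at some $b$. Put $y'=h_{s,b}(y)$, and take $u$ arbitrarily close to
$b$ with $h_{s,u}(y)\ne y'$. If $u>b$, then $h_{b,u}$ moves $y'$. If $u<b$,
then $h_{u,b}$ sends a different point to $y'$, so it moves $y'$ as well. Thus
$(b,y')$ is active, and the claim holds with $\eta$ an initial part of $\ell$.

Suppose that some loop acts non-trivially, so that there is an active pair
$(b_1,y_1)$. Given an active pair $(b_k,y_k)$, choose a loop $\ell_k$ at
$b_k$, of diameter at most $2^{-k}$, which moves $y_k$. It moves every point
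in a compact neighbourhood $O$ of $y_k$. By continuity, all sufficiently small
loops at $b_k$ send $y_k$ into $O$. So there is a loop $m_k$ at $b_k$, of
diameter at most $2^{-k}$, which moves $y_k$ and whose powers all send $y_k$
into $O$.

Let $J_k$ be the component of $y_k$ in the open set of the points moved by
$m_k$. Under iteration of $T(m_k)$, all points of $J_k$ converge to the same
endpoint $z_k$ of $J_k$, and $z_k\in O$. As $\ell_k$ moves $z_k$, the claim
gives a path $\eta_k$ in the image of $\ell_k$, from $b_k$ to some $b_{k+1}$,
such that $(b_{k+1},y_{k+1})$ is active for $y_{k+1}=T(\eta_k)z_k$. This
completes the recursion.

Take two distinct points of $J_1$. Choose exponents $n_1,n_2,\dots$ in turn,
so large that the path $m_1^{n_1}\eta_1\cdots m_k^{n_k}\eta_k$ takes both
points into $J_{k+1}$ and to within $1/k$ of each other. The diameters are
summable, so the infinite concatenation is a continuous path $\gamma$, and it
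is the uniform limit of reparametrisations of these finite ones. Then
$T(\gamma)$ identifies the two points, which is impossible for a
homeomorphism.

The last assertion follows from Proposition~\ref{peano} and
Examples~\ref{runex}(a).
\end{proof}

\begin{cor}
The Hopf bundle $S^3\to S^2$ has no transitive translation function whose
translations are homeomorphisms, whereas $S^3\times Q\times\RR\to S^2$ has
one.
\end{cor}

\begin{proof}
Such a function on the Hopf bundle would give one on the associated principal
$\Homeo(S^1)$-bundle. By Theorem~\ref{circle} the Hopf bundle would then be
trivial. The second statement is an instance of Theorem~\ref{mainthm}.
\end{proof}

\end{document}
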